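# Cliques in Graphs Excluding an Odd Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawarabayashi and Wood proved that an $n$-vertex graph excluding a fixed odd minor has $O(n^2)$ cliques. We show that for $n\ge 3t/2$ the maximum number of cliques in an $n$-vertex graph with no odd $K_t$-minor is
$$\max\Big\{2^{t-3}\big\lfloor (n-t+5)^2/4\big\rfloor,\ 3^{3t/4+o(t)}\,n\Big\}.$$
This gives the exact answer and the unique extremal graph for $n\ge(3^{3/4}/2)^{t+o(t)}$, and the base of this threshold is best possible. For large $n$, we also determine the maximum numbers of cliques and of $k$-cliques, $2\le k\le\tau+1$, when the excluded odd minor is any graph with odd cycle transversal number $\tau\ge1$.

## 1 Introduction

Graphs excluding a minor have few cliques. Norine, Seymour, Thomas and Wollan [12] and Reed and Wood [13] showed that an $n$-vertex graph with no $K_t$-minor has at most $c(t)n$ cliques. Lee and Oum [9] proved that $c(t)\le 2^{O(t)}$, answering a question of Wood [16]. Wood [17] found the exact maximum for $t\le 9$, and Fox and Wei [2] showed that the best constant is $3^{2t/3+o(t)}$.

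This paper treats the larger classes defined by an excluded odd minor. An *odd $H$-model* in a graph $G$ consists of disjoint trees $T_x\subseteq G$ for $x\in V(H)$, called *branch sets*, and a 2-colouring of their vertices, such that:

- each $T_x$ is properly coloured, and
- for each $xy\in E(H)$, some monochromatic edge of $G$ joins $T_x$ and $T_y$.

If there is no such model, then $G$ is *odd-$H$-minor-free*. These classes are best known from the odd Hadwiger conjecture of Gerards and Seymour, recently disproved by Kühn, Sauermann, Steiner and Wigderson [8].

Complete bipartite graphs have no odd $K_3$-minor, so no linear bound holds. Kawarabayashi and Wood [6] proved that odd-$H$-minor-free graphs have $O_H(n^2)$ cliques. As far as we know, this was the best previous bound. It leaves two questions open:

- What is the maximum number of cliques when $n$ is large?
- How does the maximum depend on $H$? In particular, what is the exponential constant for $H=K_t$?

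Write $\mathrm{cliques}(G)$ for the number of cliques of $G$, including the empty one, and $\mathrm{cliques}(G,k)$ for the number of size $k$. Let $\tau(H)$ be the least number of vertices whose deletion makes $H$ bipartite, so $\tau(K_t)=t-2$.

Two examples compete. The first is the join $J_{n,a}$ of $K_a$ with the balanced complete bipartite graph on $n-a$ vertices. It satisfies
$$\mathrm{cliques}(J_{n,a})=2^a\left\lfloor\frac{(n-a+2)^2}{4}\right\rfloor,$$
$$\mathrm{cliques}(J_{n,a},k)=\binom ak+\binom a{k-1}(n-a)+\binom a{k-2}\left\lfloor\frac{(n-a)^2}{4}\right\rfloor .$$
The second is a disjoint union of copies of the *cocktail party graph* $K_{c\times2}$, the complete $c$-partite graph with parts of size 2. Our main result says that one of the two is always extremal, up to a factor $2^{o(t)}$.

**Theorem 1.** *There is a function $\gamma(t)=O(t^{2/3}\log t)$ such that for all $t\ge3$ and $n\ge 3t/2$, the maximum number $M$ of cliques in an $n$-vertex odd-$K_t$-minor-free graph satisfies*
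$$\max\{\mathrm{cliques}(J_{n,t-3}),\,3^{3t/4-\gamma(t)}n\}\ \le\ M\ \le\ \max\{\mathrm{cliques}(J_{n,t-3}),\,3^{3t/4+\gamma(t)}n\}.$$
*Moreover, $J_{n,t-3}$ is the unique extremal graph for $n\ge(3^{3/4}/2)^{t+o(t)}$, and it is not extremal for $3t/2\le n\le(3^{3/4}/2)^{t-o(t)}$.*

The constant $3^{3/4}$ exceeds the constant $3^{2/3}$ for ordinary minors. So odd-$K_t$-minor-free graphs can have exponentially more cliques than $K_t$-minor-free graphs even when $n=O(t)$.

The upper bound extends to other excluded graphs and to cliques of a given size.

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $H$ be a non-bipartite graph on $t$ vertices, and let $a=\tau(H)-1$. Then $J_{n,a}$ is odd-$H$-minor-free, and every odd-$H$-minor-free graph $G$ on $n\ge t$ vertices satisfies:*

*(a) $\mathrm{cliques}(G)\le\max\{\mathrm{cliques}(J_{n,a}),\ 3^{3t/4+\gamma(t)}n\}$;*

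*(b) $\mathrm{cliques}(G,k)\le\max\{\mathrm{cliques}(J_{n,a},k),\ 2t^2(Ct\sqrt{\log t})^{k-1}n\}$ for $3\le k\le a+2$;*

*(c) $|E(G)|\le\max\{|E(J_{n,a})|,\ Ct\sqrt{\log t}\,n\}$.*

*In (a) and (b), if the first term exceeds the second, then equality holds only for $G\cong J_{n,a}$.*

**Theorem 3.** *Fix $k\ge2$. For large $t$ and all $n\ge t\sqrt{\log t}$, the maximum number of $k$-cliques in an $n$-vertex odd-$K_t$-minor-free graph is*
$$\Theta_k\big(t^{k-2}n^2+(t\sqrt{\log t})^{k-1}n\big).$$

Section 2 gives the constructions. Section 3 counts cliques in small graphs. It follows the plan of Fox and Wei [2], whose reduction to very dense graphs builds on [9]. Their estimate in terms of order and clique number is replaced by one involving a new parameter. Section 4 handles highly connected graphs using parity-breaking paths, a tool from [3, 5]. Sections 5 and 6 prove the theorems.

We write $N(v)$ for the neighbourhood of $v$, and $N[v]:=N(v)\cup\{v\}$. Throughout, $H$ is a non-bipartite graph on $t$ vertices, $\tau:=\tau(H)$ and $a:=\tau-1$. Note that $a\le t-3$, and that odd-$H$-minor-free graphs are odd-$K_t$-minor-free.

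## 2 Joins and Cocktail Party Graphs

**Lemma 4.** *$J_{n,a}$ is odd-$H$-minor-free.*

*Proof.* Suppose it has an odd $H$-model. Discard the at most $a$ branch sets that meet $K_a$. The others lie in a bipartite graph with a proper 2-colouring $\beta$. On each of them, the colouring of the model either agrees with $\beta$ everywhere or disagrees everywhere. A monochromatic edge must join branch sets of opposite kinds. So deleting at most $a$ vertices makes $H$ bipartite, a contradiction. ∎

**Lemma 5.** *If $3t>4c$, then $K_{c\times2}$ is odd-$K_t$-minor-free.*

*Proof.* Consider an odd $K_t$-model with $s$ branch sets of size 1 and $p$ of size 2. The $s$ single vertices lie in distinct parts and share a colour, say black. Each branch set of size 2 has exactly one black vertex. This vertex is adjacent to all $s$ single vertices, so it lies in one of the other $c-s$ parts. Thus $p\le2(c-s)$. Counting vertices gives $s+2p+3(t-s-p)\le2c$. Hence $3t\le 2c+2s+p\le4c$. ∎

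Let $c=\lceil3t/4\rceil-1$ and $n\ge3t/2$. Take $\lfloor n/2c\rfloor$ disjoint copies of $K_{c\times2}$ and add isolated vertices to reach $n$ vertices. By Lemma 5 this graph is odd-$K_t$-minor-free. Its number of cliques is at least
$$\lfloor n/2c\rfloor(3^c-1)\ \ge\ 3^{3t/4-O(\log t)}\,n. \tag{1}$$

## 3 Small Odd-$K_t$-minor-free Graphs

Let $F$ be a graph on $m$ vertices, which will be the complement of the graph under study. Call a pair $(S,U)$ of disjoint subsets of $V(F)$ *admissible* if no vertex of $S$ has a neighbour in $S\cup U$, and $|S|+2|U|\le m$. Define
$$\psi(F):=\max\{2|S|+|U| : (S,U)\text{ is admissible}\}.$$
As in Lemma 5, $S$ will supply the branch sets of size 1, and $U$ the black vertices of those of size 2. Let $i(F)$ be the number of independent sets of $F$.

**Lemma 6.** *$i(F)\le 2\cdot3^{(m+\psi(F))/4}$.*

*Proof.* We use induction on $m$. Suppose some vertex $v$ has degree at least 3. An admissible pair in $F-v$ is admissible in $F$, so $\psi(F-v)\le\psi(F)$. If $(S,U)$ is admissible in $F-N[v]$, then $(S\cup\{v\},U)$ is admissible in $F$, so $\psi(F-N[v])\le\psi(F)-2$. Also $F-N[v]$ has at most $m-4$ vertices. Therefore
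$$i(F)=i(F-v)+i(F-N[v])\le 2\cdot3^{(m+\psi(F))/4}\big(3^{-1/4}+3^{-6/4}\big).$$
The last factor is less than $0.76+0.20<1$.

Now assume that every component is a path or a cycle. Under disjoint union, $i$ is multiplicative and $\psi$ is superadditive. Taking $U=\emptyset$ shows that $\psi$ is at least twice the independence number $\alpha$. We claim that each component $X$ on $r$ vertices, other than a triangle, satisfies $i(X)\le3^{(r+2\alpha(X))/4}$.

- If $r$ is even, then $\alpha(X)=r/2$. Since $X$ has a perfect matching, $i(X)\le3^{r/2}$.
- If $X$ is a path and $r$ is odd, then $\alpha(X)=(r+1)/2$ and $i(X)\le2\cdot3^{(r-1)/2}\le3^{(2r+1)/4}$.
- If $X$ is a cycle and $r\ge5$ is odd, then $\alpha(X)=(r-1)/2$. Write $P_j$ for the $j$-vertex path. Since $i(P_4)=8$ and $11<3^{9/4}$,
$$i(X)=i(P_{r-1})+i(P_{r-3})\le(8+3)\,3^{(r-5)/2}\le3^{(2r-1)/4}.$$

Group the triangle components in threes. In each group, let $S$ contain one vertex from each of two triangles, and let $U$ be the third triangle. This pair is admissible, so the group has $\psi\ge7$, and it has $64\le3^{(9+7)/4}$ independent sets. At most two triangles remain. Each has $\psi\ge2$ and $i=4<1.02\cdot3^{(3+2)/4}$. Multiplying these bounds proves the lemma. ∎

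**Lemma 7.** *Let $G$ be a graph on $m$ vertices whose complement $F$ has maximum degree at most $\Delta$, where $\Delta\ge1$. Then $G$ has an odd $K_h$-model for some $h$ with $3h\ge m+\psi(F)-2(\Delta+2)^2$.*

*Proof.* Let $(S,U)$ attain $\psi(F)$. We build branch sets of sizes 1, 2 and 3. A vertex is *unused* if it is not yet in a branch set.

First make each vertex of $S$ a branch set, coloured black.

Next consider the vertices $u\in U$ in turn. Choose an unused vertex $x\notin S\cup U$ such that:

- $ux\in E(G)$, and
- $xx'\in E(G)$ for every earlier pair $(u',x')$ with $uu'\notin E(G)$.

Make the edge $ux$ a branch set, with $u$ black and $x$ white. The two conditions exclude at most $\Delta+\Delta^2$ vertices, and at least $|U|$ vertices lie outside $S\cup U$. So we obtain $p\ge|U|-\Delta-\Delta^2$ such pairs. Any two pairs are joined by a monochromatic edge, by the second condition. Each pair is joined to each vertex of $S$ by a black edge, by admissibility.

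Finally, repeat the following while at least $(\Delta+2)^2$ vertices are unused. Choose distinct unused vertices $y,y'$ with no common neighbour in $F$. Choose an unused vertex $x$ adjacent in $G$ to both. Once $y$ is fixed, at most $\Delta^2+1$ choices of $y'$ and then at most $2\Delta+2$ choices of $x$ are excluded, so this is possible. Make the path $yxy'$ a branch set, with $y,y'$ black and $x$ white. Every other vertex is adjacent in $G$ to $y$ or $y'$, and every branch set has a black vertex. So this path is joined to every other branch set by a black edge.

If $r$ paths are formed, then $3r\ge m-|S|-2p-(\Delta+2)^2$. With $h=|S|+p+r$,
$$3h\ge m+2|S|+p-(\Delta+2)^2\ge m+\psi(F)-2(\Delta+2)^2. \qquad ∎$$

**Lemma 8.** *For every integer $\Delta\ge1$, every odd-$K_t$-minor-free graph $G$ on $m$ vertices satisfies*
$$\mathrm{cliques}(G)\le Q\,(m+1)^{m/\Delta},\qquad\text{where } Q:=2\cdot3^{3t/4+(\Delta+2)^2/2}.$$
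*In particular, if $m=O(t\sqrt{\log t})$, then $\mathrm{cliques}(G)\le3^{3t/4+O(t^{2/3}\log t)}$.*

*Proof.* We use induction on $m$. If the complement $F$ has maximum degree at most $\Delta$, then Lemma 7 gives $m+\psi(F)\le3t+2(\Delta+2)^2$. Thus $\mathrm{cliques}(G)=i(F)\le Q$ by Lemma 6.

Otherwise some vertex $v$ has $|N(v)|\le m-\Delta-2$. By induction,
$$\mathrm{cliques}(G)=\mathrm{cliques}(G-v)+\mathrm{cliques}(G[N(v)])\le Q\,m^{m/\Delta}\left(1+\tfrac1m\right)\le Q\,(m+1)^{m/\Delta},$$
where the last step uses $m/\Delta\ge1$. For the final assertion, take $\Delta=\lceil t^{1/3}\sqrt{\log t}\,\rceil$. ∎

## 4 Highly Connected Odd-$H$-minor-free Graphs

We use three known results.

- Mader [10]: every graph of average degree at least $4\ell$ has an $\ell$-connected subgraph.
- Kostochka [7] and Thomason [14]: there is $c_s=O(s\sqrt{\log s})$ such that every graph with $n\ge1$ vertices and at least $c_sn$ edges has a $K_s$-minor.
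- Wollan [15]: in every $s$-connected graph with $n$ vertices and at least $(9c_s+26833s)n$ edges, any $s$ vertices lie in $s$ disjoint, pairwise adjacent trees, one vertex in each.

By the last two results, there is an integer $\ell=O(t\sqrt{\log t})$ with $\ell\ge3t$ such that, in every $\ell$-connected graph, any $2t$ vertices lie in $2t$ disjoint, pairwise adjacent trees, one vertex in each. Fix
$$\kappa:=8\ell=O(t\sqrt{\log t}).$$

**Lemma 9.** *Every $\kappa$-connected graph $G$ with $\tau$ disjoint triangles has an odd $H$-model.*

*Proof.* The graph $G$ has a spanning bipartite subgraph with at least half of its edges, and so with average degree at least $4\ell$. Hence $G$ has an $\ell$-connected bipartite subgraph $L$. Let $\beta:V(L)\to\mathbb Z_2$ be a proper colouring of $L$.

By Menger's Theorem, there are $3\tau$ disjoint paths from the vertices of the triangles to $V(L)$, each meeting $L$ only in its last vertex. Paths of length 0 are allowed.

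Consider one triangle, and let its three paths have lengths $l_1,l_2,l_3$ and last vertices $b_1,b_2,b_3$. Two of the three values $\beta(b_j)+l_j\in\mathbb Z_2$ are equal. Join the corresponding two paths by an edge of the triangle. This gives a path with ends $b,b'\in V(L)$, with no internal vertex in $L$, and with length congruent to $\beta(b)+\beta(b')+1$ modulo 2. So it has a proper colouring that equals $\beta$ at $b$ and equals $\beta+1$ at $b'$.

Let $X$ be a set of $\tau$ vertices such that $H-X$ has a proper colouring $\delta$ with values in $\mathbb Z_2$. Index the $\tau$ disjoint paths just constructed as $R_x$ for $x\in X$, where $R_x$ has ends $b_x^0,b_x^1$. Since $t+\tau\le2t$, the graph $L$ contains disjoint, pairwise adjacent trees
$$T_x^0\ni b_x^0,\quad T_x^1\ni b_x^1\quad(x\in X),\qquad T_y\quad(y\in V(H)\setminus X).$$

Colour $T_x^j$ by $\beta+j$, and colour $T_y$ by $\beta+\delta(y)$. This colouring extends to a proper colouring of each tree $T_x:=T_x^0\cup R_x\cup T_x^1$.

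An edge of $L$ between a tree coloured by $\beta$ and a tree coloured by $\beta+1$ is monochromatic. For every edge of $H$, one of its two branch sets contains a tree of the first kind and the other contains a tree of the second kind. So we have an odd $H$-model. ∎

Clique counts in large graphs with few disjoint triangles were studied by Gerbner, Methuku and Vizer [4]. We need good control of the dependence on $a$, which the next lemma provides.

**Lemma 10.** *Suppose $G$ does not have $a+1$ disjoint triangles. Then there are sets $A\subseteq W\subseteq V(G)$ with $|W|\le9a+2$ such that every triangle with at most one vertex in $W$ meets $A$. Moreover, either $|A|\le a-1$, or $|A|=a$ and $W=A$.*

*Proof.* Let $Z$ be the vertex set of a maximal family of disjoint triangles. Let $\mathcal F$ be a maximal family of disjoint triangles that each have exactly one vertex in $Z$. Put $A_0:=Z\cap V(\mathcal F)$ and $W_0:=Z\cup V(\mathcal F)$. Then $|A_0|\le a$ and $|W_0|\le5a$.

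A triangle with at most one vertex in $W_0$ meets $Z$, and so it meets $A_0$ by the maximality of $\mathcal F$. If $|A_0|\le a-1$, take $A=A_0$ and $W=W_0$. Now assume that $|A_0|=a$.

Suppose that for some $z\in A_0$, the graph $G[N(z)\setminus W_0]$ has a maximal matching with at most $2a+1$ edges. Let $W$ be $W_0$ together with the vertices of this matching. No triangle consists of $z$ and two vertices outside $W$. So we may take $A=A_0\setminus\{z\}$.

Otherwise each graph $G[N(z)\setminus W_0]$ with $z\in A_0$ has a matching of size $2a+2$. Suppose $G-A_0$ has a triangle. Then we can greedily add one disjoint triangle at each $z\in A_0$, since at each step at most $3+2(a-1)$ matching edges are blocked. This gives $a+1$ disjoint triangles, a contradiction. So $G-A_0$ is triangle-free, and we take $A=W=A_0$. ∎

## 5 Total Number of Cliques in Odd-Minor-Free Graphs

We treat all cliques and $k$-cliques together. Let $I$ be either the set of all positive integers, or $\{k\}$ with $2\le k\le a+2$. A clique is *counted* if its size is in $I$. Let $c(G)$ be the number of counted cliques of $G$, and put
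$$f(n):=c(J_{n,a}),\qquad q_b:=\sum_{k\in I}\binom b{k-2},\qquad q:=q_a .$$
Let $B$ be the maximum number of counted cliques containing a given vertex, over all odd-$H$-minor-free graphs with at most $2\kappa+1$ vertices. The graph $K_{a+2}=J_{a+2,a}$ shows that $B\ge q\ge1$.

Let $G$ be an $n$-vertex odd-$H$-minor-free graph without $\tau$ disjoint triangles, and take $A,W$ from Lemma 10. A clique with at least two vertices outside $W$ consists of an edge of $G-W$ and a subset of $A$. The graph $G-W$ is triangle-free, so it has at most $n^2/4$ edges by Mantel's Theorem. Every other nonempty clique contains a vertex $v$ such that the clique lies in $W\cup\{v\}$, and $|W|+1\le2\kappa+1$. Hence
$$c(G)\le q_{|A|}\,\frac{n^2}{4}+Bn. \tag{2}$$

The next lemma removes the assumption on triangles.

**Lemma 11.** *Let $R$ be a nondecreasing function on the integers $n\ge2\kappa$, with $R\ge2B$. Suppose that*
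$$c(G)\le(n-\kappa)R(n) \tag{3}$$
*for every odd-$H$-minor-free graph $G$ with $n>2\kappa$ vertices and without $\tau$ disjoint triangles. Then (3) holds for every odd-$H$-minor-free graph $G$ with $n\ge2\kappa$ vertices. It is strict if $n>2\kappa$ and $G$ has $\tau$ disjoint triangles.*

*Proof.* We use induction on $n$. If $n=2\kappa$, then $c(G)\le2\kappa B\le\kappa R(n)$. So assume that $n>2\kappa$ and that $G$ has $\tau$ disjoint triangles. By Lemma 9, $G$ is not $\kappa$-connected.

If some vertex $v$ has degree at most $2\kappa$, then
$$c(G)\le B+c(G-v)\le B+(n-1-\kappa)R(n)<(n-\kappa)R(n).$$

Otherwise write $G=G_1\cup G_2$, where $G_1,G_2$ are proper induced subgraphs with fewer than $\kappa$ common vertices. Let $n_j:=|V(G_j)|$. Each $G_j$ contains some vertex together with all its neighbours, so $2\kappa<n_j<n$. Every clique lies in $G_1$ or $G_2$. Therefore
$$c(G)\le(n_1+n_2-2\kappa)R(n)<(n-\kappa)R(n). \qquad ∎$$

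We apply Lemma 11 to the function
$$R_D(n):=\max\left\{D,\ \frac{f(n)}{n-\kappa}\right\},\qquad D\ge2B.$$
We first check that $R_D$ is nondecreasing. The graph $J_{n+1,a}$ arises from $J_{n,a}$ by adding a vertex, and the neighbourhood of this vertex grows with $n$. So $f$ is convex. Also $f(2\kappa)\le2\kappa B\le\kappa D$ by Lemma 4. Thus for each $\lambda\ge D$, the integers $n\ge2\kappa$ with $f(n)\le\lambda(n-\kappa)$ form an interval containing $2\kappa$. Taking $\lambda=R_D(n+1)$ gives $R_D(n)\le R_D(n+1)$.

**Proposition 12.** *Suppose $I\ne\{2\}$. Every odd-$H$-minor-free graph $G$ on $n\ge t$ vertices satisfies*
$$c(G)\le\max\{f(n),\,2t^2Bn\}.$$
*If $c(G)=f(n)>2t^2Bn$, then $G\cong J_{n,a}$.*

*Proof.* If $n\le2\kappa$ then $c(G)\le Bn$, so assume that $n>2\kappa$. Let $D:=2t^2B$. First suppose that $G$ does not have $\tau$ disjoint triangles, and take $A,W$ from Lemma 10.

*Case 1: $|A|=a$ and $W=A$.* Then $G$ is a subgraph of the join of $K_a$ with a triangle-free graph. By Mantel's Theorem, $c(G)\le f(n)$. Every edge of $J_{n,a}$ lies in a counted clique, and the extremal graph in Mantel's Theorem is unique. So equality holds only if $G\cong J_{n,a}$.

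*Case 2: $|A|\le a-1$.* If all nonempty cliques are counted, then $q_{a-1}=q/2$. If $I=\{k\}$, then $k\ge3$ and $q_{a-1}=(1-\frac{k-2}{a})q$. In both cases $q_{|A|}\le(1-\frac1t)q$. Since $f(n)\ge q(n^2-2tn)/4$, inequality (2) gives
$$c(G)-f(n)\le n\left(B+\frac{qt}2-\frac{qn}{4t}\right).$$
So either $c(G)<f(n)$, or $qn/4\le tB+qt^2/2$. In the latter case, (2) and $q\le B$ give
$$c(G)\le\left(\frac{t^2}2+t+1\right)Bn\le t^2Bn\le D(n-\kappa).$$

In both cases (3) holds with $R=R_D$. By Lemma 11 it holds for all odd-$H$-minor-free graphs, which proves the bound.

If $c(G)=f(n)>Dn$, then equality holds in (3). By Lemma 11, $G$ does not have $\tau$ disjoint triangles. Case 2 is impossible, so $G\cong J_{n,a}$ by Case 1. ∎

*Proof of Theorem 2(a).* Count all nonempty cliques. By Lemma 8, $B\le3^{3t/4+O(t^{2/3}\log t)}$. Apply Proposition 12 and add the empty clique. ∎

*Proof of Theorem 1.* The upper bound is Theorem 2(a) with $H=K_t$. The lower bound follows from Lemma 4 and (1), after enlarging $\gamma$ if necessary.

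For $n\ge3t/2$ we have $\mathrm{cliques}(J_{n,t-3})=\Theta(2^tn^2)$. This exceeds $3^{3t/4+\gamma(t)}n$ for $n\ge(3^{3/4}/2)^{t+o(t)}$, and then Theorem 2(a) gives uniqueness. It is smaller than the bound in (1) for $n\le(3^{3/4}/2)^{t-o(t)}$. ∎

We do not know the exponential constant for the following larger class. A subdivision is *totally odd* if each edge is replaced by a path of odd length. In the complete $c$-partite graph with parts of size 3, any $t$ branch vertices span at least $t-c$ non-edges, and each non-edge needs two further vertices. So this graph has no totally odd $K_t$-subdivision when $3t>5c$. It has $4^c$ cliques. Since $2^{6/5}>3^{3/4}$, the analogue of Theorem 1 needs a larger constant, and we propose the following.

**Conjecture 13.** *Every $n$-vertex graph with no totally odd $K_t$-subdivision has at most $2^{t+o(t)}n^2+2^{6t/5+o(t)}n$ cliques.*

## 6 Number of $k$-Cliques in Odd-Minor-Free Graphs

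In this section $I=\{k\}$, so $q=\binom a{k-2}$ and $B\le\binom{2\kappa}{k-1}$.

*Proof of Theorem 2(b) and (c).* Part (b) is Proposition 12, since $2\kappa=O(t\sqrt{\log t})$.

For (c), let $k=2$, so $B\le2\kappa$. Moon [11] proved that a graph with $n>9a/2+4$ vertices and without $a+1$ disjoint triangles has at most $|E(J_{n,a})|$ edges. So Lemma 11 applies with $R=R_{4\kappa}$, and gives $|E(G)|\le\max\{f(n),4\kappa n\}$ for $n\ge2\kappa$. For $n<2\kappa$ this bound is trivial. ∎

Since $|E(J_{n,a})|\ge\lfloor n^2/4\rfloor$, the graph $J_{n,a}$ has the maximum number of edges as soon as $n\ge17\kappa$.

For $H=K_t$ this threshold has the right order. Bollobás, Catlin and Erdős [1] proved that for each fixed $p\in(0,1)$ there is $\varepsilon>0$ such that the random graph $G(m,p)$ with $m=\lfloor\varepsilon t\sqrt{\log t}\rfloor$ has no $K_t$-minor with high probability. For $p=2/3$ it has $(\frac13+o(1))m^2$ edges, which exceeds $|E(J_{m,t-3})|$ for large $t$.

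*Proof of Theorem 3.* Let $H=K_t$. By (2), the hypothesis of Lemma 11 holds with $R(n)=qn/2+2B$. Together with the bound $c(G)\le Bn$ for $n\le2\kappa$, this gives
$$\mathrm{cliques}(G,k)\le\binom{t-3}{k-2}\frac{n^2}2+2\binom{2\kappa}{k-1}n$$
for every $n$-vertex odd-$K_t$-minor-free graph $G$. This is the required upper bound.

For the lower bound, $J_{n,t-3}$ has $\Omega_k(t^{k-2}n^2)$ cliques of size $k$. For the other term we use the construction from [17] for ordinary minors. Take $p=1/2$ and $\varepsilon\le1$ above. With high probability, $G(m,1/2)$ has no $K_t$-minor and has $\Omega_k(m^k)$ cliques of size $k$. Then $\lfloor n/m\rfloor$ disjoint copies of such a graph, padded with isolated vertices, have $\Omega_k((t\sqrt{\log t})^{k-1}n)$ cliques of size $k$. ∎
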